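\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\setX}{\mathsf{X}}
\newcommand{\setY}{\mathsf{Y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OP}{\mathcal{O}_{\P}}
\newcommand{\PP}{\stackrel{\P}{\longrightarrow}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\calP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of Consistency for Self-Organizing State-Space Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
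A self-organizing state-space model learns a static parameter by appending it to the hidden state and letting it perform a random walk with shrinking steps. Chen, Gerber, Andrieu and Douc proved that the resulting filter is consistent, for the parameter and for the state, even when the steps shrink at an arbitrarily slow polynomial rate. We give a short and self-contained proof of their theorem. We condition on the whole path of the parameter and bound the forward and backward filtering recursions uniformly in this path, by means of one scalar affine recursion. The proof shows that the stability assumption of the theorem holds automatically. It also dispenses with the local Doeblin condition, the exponential moment conditions and the regularity of the parameter space.
\end{abstract}

\section{Introduction}

\subsection{State-space models}

Let $(Y_t)_{t\geq1}$ be observations with values in a measurable space $\setY$. A state-space model (SSM) with parameter $\theta\in\Theta\subset\R^d$ explains them by a hidden Markov chain on a space $\setX$:
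\begin{equation}\label{eq:SSM}
X_0\sim\chi,\qquad X_t|X_{t-1}\sim m_{t,\theta}(x|X_{t-1})\lambda(\dd x),\qquad Y_t|X_t\sim f_{t,\theta}(y|X_t)\dd y,\qquad t\geq1.
\end{equation}
The model may be misspecified. We write $L_t(\theta)$ for the likelihood of $Y_{1:t}=(Y_1,\dots,Y_t)$ and $\bar p_{t,\theta}$ for the law of $X_t$ given $Y_{1:t}$, both computed under \eqref{eq:SSM}.

\subsection{Self-organizing state-space models with artificial dynamics}

When $\theta$ is unknown it can be made part of the state \citep{kitagawa}. Particle filters degenerate if this new component never moves, so it is usually given a small artificial noise \citep[e.g.][]{liuwest}. The resulting self-organizing SSM (SO-SSM) draws a Markov chain
\begin{equation}\label{eq:chain}
\theta_1\sim\pi_1,\qquad \theta_t|\theta_{t-1}\sim K_t(\theta_{t-1},\cdot),\quad t\geq2,
\end{equation}
and then runs \eqref{eq:SSM} with $\theta_t$ in place of $\theta$ at step $t$. We write $p_{t,\Theta}$ and $p_{t,\setX}$ for the laws of $\theta_t$ and of $X_t$ given $Y_{1:t}$ in this model.

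For independent observations and no hidden state, \citet{gerberdouc} showed that $p_{t,\Theta}$ concentrates on the right value when Gaussian steps are interspersed with occasional Student-t steps. \citet[Theorem~1]{CGAD} extended this to SSMs, and proved in addition that $p_{t,\setX}$ merges with the filter run at the limiting parameter. Their proof goes through a general theory of Feynman--Kac models in random environments, with more than a dozen auxiliary lemmas. It also adapts the proofs of \citet{doucmoulines} to obtain the convergence of the likelihood and the forgetting of the filter. We know of no other proof.

\subsection{Contributions of the paper}

We prove Theorem~1 of \citet{CGAD} in five short lemmas. Apart from standard measure theory, the only results quoted are the ergodic theorems of Birkhoff and Kingman.

The simplification comes from Lemma~\ref{lem:two}. It says that, \emph{whatever the path of the parameter}, the filter gives a non-negligible mass to a fixed compact set $E$, and that no starting point makes the future data much more likely than the points of $E$ do. The likelihood of a parameter path therefore factorizes at any given time, up to a factor that is bounded in probability. The hidden state then drops out of the parameter problem. The same lemma yields the growth rates of the likelihood and the forgetting of the filter, which no longer have to be imported.

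Several hypotheses disappear along the way. In particular, \citet{CGAD} assume that both filters keep some mass on a compact set, and note that this is hard to verify. Here it is a conclusion.

Some ingredients are borrowed. Comparing good and bad paths over a window in which the parameter barely moves, with a Student-t step providing the initial mass, is the mechanism of \citet{gerberdouc} and \citet{CGAD}. Lemma~\ref{lem:rates} combines the use of Kingman's theorem by \citet{leroux} with the covering argument of \citet{wald}, in the spirit of semi-uniform ergodic theorems \citep{sturmanstark}. Lemma~\ref{lem:forget} applies Doeblin's argument to the chain conditioned on the data, as is classical in filtering \citep{delmoralguionnet}. Bounds akin to those of Lemma~\ref{lem:two} are obtained from drift conditions by \citet{whiteley}, and a version of the second one is a hypothesis in \citet{ligonniere}. \citet{delmoralgerber} derive forgetting from confinement by the likelihood, for a fixed sequence of observations. Our proof of Lemma~\ref{lem:two} rests on the stationary affine recursion studied by \citet{brandt}.

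\subsection{Set-up, notation and outline of the paper}

The set $\Theta$ is compact and $\pi_1$ has a positive Lebesgue density on it. The space $\setX$ is Polish, $\lambda$ is a $\sigma$-finite Borel measure and $\chi$ is any probability measure on $\setX$. The densities in \eqref{eq:SSM} are jointly measurable. The probability space is complete, so that the suprema and infima below are random variables \citep[Corollary~2.13]{crauel}.

We write $\|\mu-\mu'\|_\TV=\sup_A|\mu(A)-\mu'(A)|$, and $\|\cdot\|$ for the Euclidean norm of a vector or the supremum norm of a function. The open ball of $\R^d$ with centre $\theta$ and radius $r$ is $B(\theta,r)$. The symbols $\mathrm{TN}_\Theta(\theta,S)$ and $\mathrm{TS}_\Theta(\theta,S,\nu)$ stand for the Gaussian law and the Student-t law with $\nu$ degrees of freedom, with location $\theta$ and scale matrix $S$, conditioned on $\Theta$. Both equal $\delta_\theta$ if $S=0$.

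Section~\ref{sec:main} states the results and Section~\ref{sec:conc} discusses their scope. Appendix~\ref{app:proofs} contains the proof, and Appendix~\ref{app:assume} compares our assumptions with those of \citet{CGAD}.

\section{Online state and parameter inference in SSMs}\label{sec:main}

\subsection{Learning task and first assumptions}

Fix $\tau\in\N$. We assume that $f_{t+\tau,\theta}=f_{t,\theta}$ and $m_{t+\tau,\theta}=m_{t,\theta}$ for all $t\geq1$, and that the blocks $Z_j=(Y_{(j-1)\tau+1},\dots,Y_{j\tau})$ form a stationary and ergodic sequence. The targets are the maximizer $\theta_\star$ of $l(\theta)=\lim_t t^{-1}\log L_t(\theta)$ and the filter $\bar p_{t,\theta_\star}$.

\subsection{Fast and slowly vanishing artificial dynamics}\label{sub:dyn}

Let $\Sigma$ be a symmetric positive definite matrix and let $h_t\geq0$. \citet[Sections~2.3--2.4]{CGAD} consider two families of kernels.
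\begin{itemize}
\item \emph{Fast dynamics.} Here $h_t=o(1/t)$ and $K_t(\theta,\cdot)=\mathrm{TN}_\Theta(\theta,h_t^2\Sigma)$ for all $t\geq2$.
\item \emph{Slow dynamics.} Let $\alpha,\nu>0$, let $\Delta\geq1$ and $t_1\geq2$ be integers, and put $t_{p+1}=t_p+\Delta\lceil(\log t_p)^2\rceil$. Here $h_t=\mathcal{O}(t^{-\alpha})$ and $\liminf_p t_p^\alpha h_{t_p}>0$. The kernel $K_t(\theta,\cdot)$ is $\mathrm{TS}_\Theta(\theta,h_t^2\Sigma,\nu)$ if $t$ is one of the $t_p$, and $\mathrm{TN}_\Theta(\theta,h_t^2\Sigma)$ otherwise.
\end{itemize}

\subsection{Theory}

\subsubsection{Technical assumptions on the state-space model}

Put $q_{t,\theta}(x',x)=f_{t,\theta}(Y_t|x)\,m_{t,\theta}(x|x')$. We require the following, for $t=1,\dots,\tau$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} For every compact $C\subset\setX$ with $\lambda(C)>0$,
\[
\inf_{\theta\in\Theta,\ x,x'\in C}m_{t,\theta}(x|x')>0,\qquad \E\Big[\log^-\inf_{\theta\in\Theta,\ x\in C}f_{t,\theta}(Y_t|x)\Big]<\infty.
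\]
\item\label{A2} The densities $f_{t,\theta}$ are positive, and $\E[\log^+\sup_{\theta,x}f_{t,\theta}(Y_t|x)]<\infty$.
\item\label{A3} Almost surely, $\bar q(x):=\sup_{\theta,x'}q_{\tau,\theta}(x',x)$ is $\lambda$-integrable.
\item\label{A4} Almost surely, for every $x'$ the map $\theta\mapsto q_{t,\theta}(x',\cdot)$ is continuous from $\Theta$ to $L^1(\lambda)$.
\end{enumerate}

\begin{proposition}\label{prop:compare}
Assumption \ref{A4} holds under \ref{A2} if $\theta\mapsto f_{t,\theta}(y|x)m_{t,\theta}(x|x')$ is continuous for all $(t,y,x,x')$. The assumptions of \citet[Theorem~1]{CGAD} imply \ref{A1}--\ref{A4}.
\end{proposition}

\subsubsection{Main results}

\begin{proposition}\label{prop:l}
Under \ref{A1}--\ref{A4} there is a function $l:\Theta\to\R$ such that, for each $\theta$, we have $t^{-1}\log L_t(\theta)\to l(\theta)$ almost surely.
\end{proposition}

\begin{theorem}\label{thm:main}
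Assume \ref{A1}--\ref{A4}, and assume that $l$ has a unique maximizer $\theta_\star$, which lies in the interior of $\Theta$. For both dynamics of Section~\ref{sub:dyn}, as $t\to\infty$,
\begin{equation}\label{eq:goal}
\int_\Theta\theta\,p_{t,\Theta}(\dd\theta)\PP\theta_\star,\qquad \|p_{t,\setX}-\bar p_{t,\theta_\star}\|_\TV\PP0.
\end{equation}
Moreover, there is a compact set $E\subset\setX$ such that
\begin{equation}\label{eq:stab}
\log\bar p_{t,\theta_\star}(E)=\OP(1),\qquad\log p_{t,\setX}(E)=\OP(1).
\end{equation}
\end{theorem}

Theorem~1 of \citet{CGAD} asserts \eqref{eq:goal} when \eqref{eq:stab} is assumed, and asserts \eqref{eq:stab} under an extra minorization of the transitions. By Proposition~\ref{prop:compare}, both assertions are contained in Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:conc}

The weaker assumptions cover further models. Consider the stochastic volatility model $Y_t|X_t\sim\mathcal N(0,b^2e^{X_t})$, $X_t|X_{t-1}\sim\mathcal N(aX_{t-1},s^2)$, with $(a,b,s)$ in a compact subset of $\R\times(0,\infty)^2$. \citet{CGAD} report that they could not verify their assumptions for it. It satisfies \ref{A1}--\ref{A4} when $\E[Y_1^2+\log^-|Y_1|]<\infty$. Indeed, for some constant $c$, the function $\sup_\theta f_\theta(y|x)$ is bounded both by $c/|y|$ and by $c\exp(-x/2-y^2e^{-x}/c)$, and the latter is integrable in $x$ if $y\neq0$.

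We have only treated the consistency theorem. \citet{CGAD} also use their general Feynman--Kac theory to study adaptive particle algorithms and iterated filtering, and we make no claim about that theory or those results.

\appendix

\section{Proofs of the main results}\label{app:proofs}

Assumptions \ref{A1}--\ref{A4} are in force. Whenever $\theta_\star$ or the kernels $K_t$ appear, so are the other hypotheses of Theorem~\ref{thm:main}.

\subsection{Additional notation}

\paragraph{Constants of the model.}
Finite Borel measures on $\setX$ are tight. Hence there are compact sets $E=C_1\subset C_2\subset\cdots$ that cover $\setX$ up to a $\lambda$-null set, with $\lambda(E)>0$ and $\chi(E)>0$. By \ref{A1} we have $\lambda(E)<\infty$, and we rescale $\lambda$ so that its restriction $\lambda_E$ to $E$ is a probability measure. Put
\begin{gather*}
D_t=\sup_{\theta,x}f_{t,\theta}(Y_t|x),\qquad c_t(k)=\inf_{\theta\in\Theta,\ x,x'\in C_k}q_{t,\theta}(x',x),\qquad e_t=c_t(1),\\
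\eta_t(k)=\sup_{\theta,x'}\int\big(q_{t,\theta}(x',x)-k\ind_{C_k}(x)\big)^+\lambda(\dd x).
\end{gather*}
Then $c_t(k)\leq e_t\leq D_t$, and these three variables have integrable logarithms by \ref{A1}--\ref{A2}. Also $\eta_t(k)\leq D_t$. Since $\eta_\tau(k)\leq\int(\bar q-k\ind_{C_k})^+\dd\lambda$, \ref{A3} and dominated convergence give
\begin{equation}\label{eq:eta}
\eta_\tau(k)\downarrow0\quad\text{almost surely as }k\to\infty.
\end{equation}

\paragraph{Filtering along a path.}
A \emph{path} is an element $(\theta_t)_{t\geq1}$ of the compact space $\Theta^\N$, and its \emph{steps} are the numbers $\|\theta_t-\theta_{t-1}\|$. Given a path, let $Q_t(x',\dd x)=q_{t,\theta_t}(x',x)\lambda(\dd x)$ and, for $0\leq a\leq b$,
\[
Q_{a,b}=Q_{a+1}\cdots Q_b,\qquad\beta_{a,b}=Q_{a,b}\ind,\qquad\Phi_{a,b}=\frac{\chi Q_{a,b}}{\chi(\beta_{a,b})},\qquad w_b=\chi(\beta_{0,b}),
\]
where $Q_{a,a}$ is the identity. The dependence on the path is left implicit, and a superscript $\star$ refers to the constant path $\theta_\star$. On the constant path $\theta$ we have $w_t=L_t(\theta)$ and $\Phi_{0,t}=\bar p_{t,\theta}$. The densities are positive everywhere by \ref{A1}--\ref{A2}, so $\beta_{a,b}>0$, and
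\begin{equation}\label{eq:crude}
\prod_{a<s\leq b}e_s\leq\inf_{x\in E}Q_{a,b}(x,E)\leq\inf_E\beta_{a,b}\leq\|\beta_{a,b}\|\leq\prod_{a<s\leq b}D_s.
\end{equation}
For a probability measure $\mu$, the measure $\mu Q_{a,b}$ is a continuous function of the path in total variation. To see this, change one factor $Q_s$ at a time and use \ref{A4} with bounded convergence.

\paragraph{The posterior law of the path.}
Let $\Pi_0$ be the law of the chain \eqref{eq:chain} and let $\Pi_t=w_t\Pi_0/\Pi_0(w_t)$. Then $p_{t,\Theta}$ is the law of $\theta_t$ under $\Pi_t$, and
\begin{equation}\label{eq:mix}
p_{t,\setX}=\int\Phi_{0,t}\,\dd\Pi_t.
\end{equation}
Under $\Pi_t$ the path still moves according to the kernels $K_s$ after time $t$, because $w_t$ depends only on $\theta_1,\dots,\theta_t$.

Let $N_r=B(\theta_\star,r)$, where $r$ is always small enough for $N_r\subset\Theta$. We say that \emph{concentration holds along} a sequence $(a_j)$ if $\Pi_{a_j}(\theta_{a_j}\in N_r)\PP1$ for every such $r$.

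\paragraph{The kernels.}
After a linear change of coordinates, $\Sigma$ is the identity. Note that $h_t\to0$, and that conditioning on $\Theta$ can only increase the probability of a subset of $\Theta$. If $\theta\in N_r$ and $0<\rho\leq r$, then $N_r\cap B(\theta,\rho)$ contains a ball of radius $\rho/2$. Taking $\rho=\min(h_t,r)$ gives a constant $\sigma_r>0$ such that, for every Gaussian step,
\begin{equation}\label{eq:stay}
K_t(\theta,N_r)\geq\mathcal N(\theta,h_t^2I)(N_r)\geq\sigma_r,\qquad\theta\in N_r.
\end{equation}

\subsection{Preliminary results}

The first three lemmas concern the SSM alone and do not involve the kernels $K_t$.

\begin{lemma}\label{lem:two}
There are random variables $R_t\in[1,\infty)$, $t\geq0$, whose law depends only on $t$ modulo $\tau$, with the following property. Almost surely, for all paths, all $0\leq a\leq b$ and all probability measures $\mu$ with $\mu(E)\geq\chi(E)$,
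\[
\mu Q_{a,b}(\setX)\leq R_b\,\mu Q_{a,b}(E),\qquad\|\beta_{a,b}\|\leq R_a\inf_E\beta_{a,b}.
\]
\end{lemma}

We record three consequences. First,
\begin{equation}\label{eq:w}
w_t\leq\|\beta_{0,t}\|\leq R_0\,w_t/\chi(E).
\end{equation}
Second, since $w_b/w_a=\Phi_{0,a}(\beta_{a,b})$,
\begin{equation}\label{eq:bayes}
\frac{\dd\Pi_b}{\dd\Pi_a}=\frac{w_b/w_a}{\Pi_a(w_b/w_a)},\qquad\text{with}\qquad R_a^{-1}\inf_E\beta_{a,b}\leq\frac{w_b}{w_a}\leq\|\beta_{a,b}\|.
\end{equation}
Third, by \eqref{eq:crude} and \eqref{eq:bayes},
\begin{equation}\label{eq:G}
G_{a,b}^{-1}\leq\frac{\dd\Pi_b}{\dd\Pi_a}\leq G_{a,b},\qquad\text{where}\quad G_{a,b}=R_a\prod_{a<s\leq b}\frac{D_s}{e_s}.
\end{equation}
By Markov's inequality, $\log G_{a,b}=\OP(1+b-a)$ uniformly in $a\leq b$.

\begin{lemma}\label{lem:rates}
Let $F\subset\Theta\setminus\{\theta_\star\}$ be compact and non-empty. There are numbers $l_1<l_2$ such that, for every small enough $r>0$, the following holds with probability tending to one as $n\to\infty$ in $\tau\N$:
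\begin{enumerate}[label=(\roman*)]
\item $\|\beta_{0,n}\|\leq e^{nl_1}$ for all paths in $F$ whose steps are at most $r$;
\item $\inf_E\beta_{0,n}\geq e^{nl_2}$ for all paths in $N_{2r}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:forget}
For every $\epsilon>0$ there is an $n$ such that, for each $b\geq n$, with probability at least $1-\epsilon$ we have $\|\Phi_{0,b}-\Phi_{b-n,b}\|_\TV\leq\epsilon$ for all paths.
\end{lemma}

The last two lemmas say that short windows preserve concentration and that long windows create it.

\begin{lemma}\label{lem:short}
Let $a_j\to\infty$ and let $b_j-a_j\geq0$ be bounded. If concentration holds along $(a_j)$, then $\Pi_{b_j}(\theta_s\in N_r\text{ for all }a_j\leq s\leq b_j)\PP1$ for every $r$.
\end{lemma}

\begin{lemma}\label{lem:long}
Let $a_j<b_j$ be positive multiples of $\tau$ with $n_j=b_j-a_j\to\infty$. Assume that $K_s$ is Gaussian for $a_j<s\leq b_j$, that $n_j\max_{a_j<s\leq b_j}h_s\to0$, and that
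\begin{equation}\label{eq:seed}
n_j^{-1}\log\Pi_{a_j}(\theta_{a_j}\in N_r)\PP0\quad\text{for every }r.
\end{equation}
Then concentration holds along $(b_j)$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

Lemma~\ref{lem:two} gives $\Phi_{0,t}(E)\geq1/R_t$ for all paths. With \eqref{eq:mix}, this proves \eqref{eq:stab}.

For the first limit in \eqref{eq:goal} it suffices to prove concentration along $\tau\N$. Lemma~\ref{lem:short} then extends it to $\N$, and $\Theta$ is bounded.

\paragraph{The parameter, fast dynamics.}
For each $u>0$ we have $b\sup_{s>ub}h_s\to0$ as $b\to\infty$. By a diagonal argument, we can therefore attach to each $b\in\tau\N$ some $a\in\tau\N$ so that $a/b\to0$ and $b\sup_{s>a}h_s\to0$. By \eqref{eq:stay} and \eqref{eq:G},
\[
\Pi_a(\theta_a\in N_r)\geq G_{0,a}^{-1}\,\pi_1(N_r)\,\sigma_r^a=e^{-\OP(a)}.
\]
Thus \eqref{eq:seed} holds and Lemma~\ref{lem:long} applies.

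\paragraph{The parameter, slow dynamics.}
Let $a_p$ be the first multiple of $\tau$ with $a_p\geq t_p$, and let $b_p=a_{p+1}-\tau$. For large $p$ the steps at times in $(t_p,b_p]$ are Gaussian, and $b_p-a_p\sim\Delta(\log t_p)^2$. In particular $(b_p-a_p)\max_{a_p<s\leq b_p}h_s\to0$.

The Student-t density with scale matrix $h^2I$ is a constant multiple of $h^\nu(h^2+\|u\|^2/\nu)^{-(\nu+d)/2}$. Hence $\inf_\theta K_{t_p}(\theta,N_r)\geq c\,t_p^{-\alpha\nu}$ for some $c>0$ and all large $p$. By \eqref{eq:stay} and \eqref{eq:G},
\[
\Pi_{a_p}(\theta_{a_p}\in N_r)\geq G_{t_p-1,a_p}^{-1}\,c\,t_p^{-\alpha\nu}\sigma_r^\tau=e^{-\OP(\log t_p)}.
\]
So concentration holds along $(b_p)$ by Lemma~\ref{lem:long}, and then along $(a_p)$ by Lemma~\ref{lem:short}.

Now let $s_j\to\infty$ in $\tau\N$, with $s_j\in[a_{p_j},b_{p_j}]$. Along a subsequence, $s_j-a_{p_j}$ is bounded or tends to infinity. In the first case Lemma~\ref{lem:short} gives concentration along this subsequence. In the second case Lemma~\ref{lem:long} does, since concentration along $(a_p)$ implies \eqref{eq:seed}. As $(s_j)$ was arbitrary, concentration holds along $\tau\N$.

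\paragraph{The state.}
Fix $\epsilon>0$ and take $n$ from Lemma~\ref{lem:forget}. Consider the supremum of $\|\Phi_{t-n,t}-\Phi^\star_{t-n,t}\|_\TV$ over the paths that lie in $N_r$ during $(t-n,t]$. By continuity it tends to $0$ almost surely as $r\to0$, and its law depends only on $t$ modulo $\tau$. We can thus fix $r$ so that, for each $t\geq n$, it exceeds $\epsilon$ with probability at most $\epsilon$. With probability at least $1-2\epsilon$, all these paths then satisfy
\[
\|\Phi_{0,t}-\Phi^\star_{0,t}\|_\TV\leq\|\Phi_{0,t}-\Phi_{t-n,t}\|_\TV+\|\Phi_{t-n,t}-\Phi^\star_{t-n,t}\|_\TV+\|\Phi^\star_{t-n,t}-\Phi^\star_{0,t}\|_\TV\leq3\epsilon.
\]
By Lemma~\ref{lem:short}, the other paths have a $\Pi_t$-mass that tends to $0$ in probability. The second limit in \eqref{eq:goal} now follows from \eqref{eq:mix}.\qed

\subsection{Proofs of the preliminary results}

\subsubsection{Proof of Lemma \ref{lem:two}}

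By \eqref{eq:eta} and monotone convergence, we can fix $k$ such that $\sum_{t=1}^\tau\E[\log(\eta_t(k)/e_t)]<0$. We drop $k$ from the notation $C_k$, $c_t(k)$, $\eta_t(k)$ and put
\[
A_t=\frac{\eta_t}{e_t},\qquad H_t=\frac1{\chi(E)}+\frac{k+D_t}{c_t}.
\]
Enlarging the probability space if necessary, extend the real-valued sequence $(D_t,c_t,e_t,\eta_t)$ to $t\in\mathbb Z$, keeping its $\tau$-blocks stationary and ergodic. By Birkhoff's theorem, products of consecutive $A_s$ decay exponentially in both directions of time, while $\log H_t=o(|t|)$. So the series
\[
U_t=\sum_{j\leq t}H_j\prod_{j<s\leq t}A_s,\qquad V_t=\sum_{j>t}H_j\prod_{t<s<j}A_s
\]
converge almost surely. They satisfy $U_t=A_tU_{t-1}+H_t$ and $V_{t-1}=A_tV_t+H_t$, and both are at least $1/\chi(E)$. We show that $R_t=V_t+(1+U_{t-1})D_t/c_t$ works.

\emph{Forward bound.} Let $\mu_t=\mu Q_{a,t}$. For $t>a$,
\[
\mu_t(C^c)\leq\eta_t\,\mu_{t-1}(C^c)+\eta_t\,\mu_{t-1}(C),\qquad\mu_t(E)\geq\max\big\{e_t\,\mu_{t-1}(E),\ c_t\,\mu_{t-1}(C)\big\}.
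\]
The ratio $u_t=\mu_t(C^c)/\mu_t(E)$ therefore satisfies $u_t\leq A_tu_{t-1}+H_t$. Since $u_a\leq1/\chi(E)\leq U_a$, we get $u_t\leq U_t$ for all $t\geq a$. Hence, for $b>a$,
\[
\mu_b(\setX)\leq D_b\,\mu_{b-1}(\setX)\leq D_b(1+U_{b-1})\,\mu_{b-1}(C)\leq R_b\,\mu_b(E).
\]
For $b=a$ the claim holds because $R_a\geq1/\chi(E)$.

\emph{Backward bound.} Let $\beta_t=\beta_{t,b}$, so that $\beta_{t-1}=Q_t\beta_t$ for $t\leq b$. Then
\[
\|\beta_{t-1}\|\leq\eta_t\|\beta_t\|+k\int_C\beta_t\,\dd\lambda,\qquad\inf_E\beta_{t-1}\geq\max\Big\{e_t\inf_E\beta_t,\ c_t\int_C\beta_t\,\dd\lambda\Big\}.
\]
The ratio $v_t=\|\beta_t\|/\inf_E\beta_t$ therefore satisfies $v_{t-1}\leq A_tv_t+H_t$. Since $v_b=1\leq V_b$, we get $v_a\leq V_a\leq R_a$.\qed

\subsubsection{Proof of Proposition \ref{prop:l} and of Lemma \ref{lem:rates}}

We use the theorem of \citet{kingman} in the following form. Let $(S_n)_{n\in\tau\N}$ be positive functions of the observations, with integrable logarithms, such that $S_{n+m}\leq S_n\cdot(S_m\circ T^n)$, where $T$ is the time shift. Then $n^{-1}\log S_n$ converges almost surely to $\inf_n n^{-1}\E[\log S_n]$, which we call the \emph{rate} of $(S_n)$. Monotone convergence and an exchange of two infima show that
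\begin{equation}\label{eq:swap}
\text{if such sequences satisfy $S^j_n\downarrow S_n$ for each $n$, then the rate of $(S^j_n)$ decreases to that of $(S_n)$.}
\end{equation}
In all the applications below, integrability and finiteness of the rates follow from \eqref{eq:crude}.

Let $\calP$ be a non-empty compact set of paths that the shift maps into itself. Kingman's theorem applies to $S_n(\calP)=\sup_\calP\|\beta_{0,n}\|$, and we denote the rate by $\Lambda(\calP)$. Define $l(\theta)$ as the rate of the single constant path $\theta$. By \eqref{eq:w}, $t^{-1}\log L_t(\theta)\to l(\theta)$ almost surely along $\tau\N$. The limit holds along $\N$ because $L_{t+1}(\theta)\leq D_{t+1}L_t(\theta)$ and $\log D_t=o(t)$ almost surely. This proves Proposition~\ref{prop:l}.

\emph{Upper bound.} Suppose that such sets $\calP_j$ decrease to $\calP$. By \eqref{eq:w} and the continuity of $w_n$,
\[
\lim_jS_n(\calP_j)\leq\frac{R_0}{\chi(E)}\lim_j\max_{\calP_j}w_n=\frac{R_0}{\chi(E)}\max_\calP w_n\leq\frac{R_0}{\chi(E)}S_n(\calP).
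\]
By \eqref{eq:swap}, it follows that $\Lambda(\calP_j)\downarrow\Lambda(\calP)$. We use this fact twice.

First let $\calP_j$ consist of the paths that stay within distance $1/j$ of a given $\theta\in F$. As $l(\theta)<l(\theta_\star)$, the point $\theta$ has a neighbourhood whose paths have a rate below $l(\theta_\star)$. Finitely many of these neighbourhoods cover $F$. So the set $\mathcal C$ of constant paths in $F$ satisfies $\Lambda(\mathcal C)<l(\theta_\star)$.

Next let $\calP_j$ consist of the paths in $F$ whose steps are at most $1/j$. These sets decrease to $\mathcal C$, so there are $j$, $l_1$ and $l_2$ with $\Lambda(\calP_j)<l_1<l_2<l(\theta_\star)$. This gives (i) for all $r\leq1/j$.

\emph{Lower bound.} Let $I_n(r)$ be the infimum of $Q_{0,n}(x,E)$ over $x\in E$ and over the paths in $N_{2r}$. It increases to some $I_n$ as $r\downarrow0$, and Kingman's theorem applies to $1/I_n(r)$ and to $1/I_n$. For $x\in E$ we have $Q_{0,n}(x,E)\geq e_1\,\lambda_EQ_{1,n}(E)$. Continuity and the two bounds of Lemma~\ref{lem:two} then give
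\[
I_n\geq e_1\,\lambda_EQ^\star_{1,n}(E)\geq\frac{e_1\|\beta^\star_{1,n}\|}{R_1R_n}\geq\frac{e_1\,L_n(\theta_\star)}{D_1R_1R_n}.
\]
Since $R_n=\OP(1)$, the almost sure limit of $n^{-1}\log I_n$ is at least $l(\theta_\star)$. By \eqref{eq:swap}, the limit of $n^{-1}\log I_n(r)$ exceeds $l_2$ for small $r$. This gives (ii).\qed

\subsubsection{Proof of Lemma \ref{lem:forget}}

Fix a path and put $a=b-n$ and $\beta_t=\beta_{t,b}$. For $a\leq t\leq b$, let $\psi_t$ and $\psi_t'$ be the probability measures proportional to $\beta_t(x)\Phi_{0,t}(\dd x)$ and to $\beta_t(x)\Phi_{a,t}(\dd x)$. Both sequences evolve by the Markov kernels
\[
P_t(x',\dd x)=Q_t(x',\dd x)\,\beta_t(x)/\beta_{t-1}(x').
\]
So $d_t=\|\psi_t-\psi'_t\|_\TV$ is non-increasing, and we must bound $d_b$.

Let $a<t<b$ and $k\geq1$. By Lemma~\ref{lem:two},
\[
\psi_t(C_k^c)=\frac{\Phi_{0,t-1}Q_t(\ind_{C_k^c}\beta_t)}{\Phi_{0,t-1}Q_t(\beta_t)}\leq\frac{\eta_t(k)\|\beta_t\|}{R_{t-1}^{-1}\,e_t\inf_E\beta_t}\leq\frac{R_{t-1}R_t\,\eta_t(k)}{e_t}=:\zeta_t,
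\]
and the same bound holds for $\psi'_t$. Moreover, for $x'\in C_k$,
\[
P_{t+1}(x',\cdot)\geq\frac{c_{t+1}(k)\inf_E\beta_{t+1}}{D_{t+1}\|\beta_{t+1}\|}\,\lambda_E\geq\kappa_t\lambda_E,\qquad\text{where}\quad\kappa_t=\frac{c_{t+1}(k)}{D_{t+1}R_{t+1}}.
\]
The positive and negative parts of $\psi_t-\psi_t'$ each have mass $d_t$, of which at least $d_t-\zeta_t$ lies in $C_k$. After applying $P_{t+1}$, both dominate $\kappa_t(d_t-\zeta_t)^+\lambda_E$. Hence
\begin{equation}\label{eq:drop}
d_{t+1}\leq d_t-\kappa_t(d_t-\zeta_t)^+.
\end{equation}

The variables $\zeta_t$ and $\kappa_t$ depend neither on the path nor on $(a,b)$. Call $t\in\tau\N$ \emph{good} if $\zeta_t\leq\epsilon/2$ and $\kappa_t\geq\kappa$. By \eqref{eq:eta} we can choose $k$, and then $\kappa>0$, so that each $t\in\tau\N$ is good with probability at least $1-\epsilon/2$. By Markov's inequality, with probability at least $1-\epsilon$, half or more of the multiples of $\tau$ in $(a,b)$ are good. On this event, if $d_b>\epsilon$ for some path, then \eqref{eq:drop} lowers $d_t$ by at least $\kappa\epsilon/2$ at each good time. Since $d_a\leq1$, this forces $(n/\tau-2)\kappa\epsilon/4\leq1$, which fails for large $n$.\qed

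\subsubsection{Proof of Lemma \ref{lem:short}}

We drop the index $j$. Since $h_t\to0$ and $b-a$ is bounded, the untruncated walk started in $N_{r/2}$ at time $a$ stays in $N_r$ until time $b$ with probability tending to one, uniformly in the starting point. Truncation can only increase this probability. So the event that the path leaves $N_r$ during $[a,b]$ has $\Pi_a$-probability at most $\Pi_a(\theta_a\notin N_{r/2})+o(1)$. By \eqref{eq:G}, its $\Pi_b$-probability is at most $G_{a,b}=\OP(1)$ times as large.\qed

\subsubsection{Proof of Lemma \ref{lem:long}}

We drop the index $j$ and write $h=\max_{a<s\leq b}h_s$. Fix $\epsilon$ with $N_\epsilon\subset\Theta$. Take $l_1<l_2$ and $r\leq\epsilon/2$ from Lemma~\ref{lem:rates}, applied to $F=\Theta\setminus N_{\epsilon/2}$. Put
\[
\xi_s=\|\theta_s-\theta_{s-1}\|\ \ind\big\{\theta_{s-1}\in N_\epsilon\ \text{ or }\ \|\theta_s-\theta_{s-1}\|>r\big\},
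\]
and call a path \emph{calm} if $\sum_{a<s\leq b}\xi_s<r$. During the window, a calm path has steps at most $r$, and its steps from points of $N_\epsilon$ have total length less than $r$. Therefore:
\begin{itemize}
\item a calm path with $\theta_a\in N_r$ stays in $N_{2r}$ during $[a,b]$;
\item a calm path with $\theta_b\notin N_\epsilon$ stays in $F$ during $[a,b]$.
\end{itemize}

\emph{Almost all paths are calm.} If $h_s=0$ then $\xi_s=0$. Otherwise, we claim that under $\Pi_a$ the conditional expectation of $e^{\xi_s/h_s}$ given the past is bounded by a constant $M$ that depends neither on $s$ nor on $j$. If $\theta_{s-1}\in N_\epsilon$ this is clear, because $K_s(\theta_{s-1},\cdot)\leq\sigma_\epsilon^{-1}\mathcal N(\theta_{s-1},h_s^2I)$ by \eqref{eq:stay}. In the remaining case, note that $\theta_{s-1}$ has a density, so it lies in the support $\Theta_0$ of Lebesgue measure restricted to $\Theta$. By compactness, $v=\inf_{\theta\in\Theta_0}\Leb(\Theta\cap B(\theta,r/2))>0$. The conditional expectation is then at most
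\[
1+e^{\mathrm{diam}(\Theta)/h_s}\,\frac{\Leb(\Theta)\,e^{-r^2/(2h_s^2)}}{v\,e^{-r^2/(8h_s^2)}},
\]
which is a bounded function of $h_s>0$. This proves the claim. By Markov's inequality, given $\theta_1,\dots,\theta_a$, the path fails to be calm with probability at most $\delta=M^ne^{-r/h}$, where $\delta=0$ if $h=0$. Since $nh\to0$, we have $n^{-1}\log\delta\to-\infty$.

\emph{Conclusion.} As $a\in\tau\N$, stationarity shows that the bounds of Lemma~\ref{lem:rates} hold for $\beta_{a,b}$ with probability tending to one. On this event, \eqref{eq:crude} and \eqref{eq:bayes} give
\[
\Pi_b(\theta_b\notin N_\epsilon)\leq\frac{e^{nl_1}+\delta\prod_{a<s\leq b}D_s}{R_a^{-1}\,(1-\delta)\,\Pi_a(\theta_a\in N_r)\,e^{nl_2}}.
\]
Since $\sum_{a<s\leq b}\log D_s=\OP(n)$, the numerator is at most $2e^{nl_1}$ with probability tending to one. By \eqref{eq:seed}, the denominator is $e^{nl_2+o_\P(n)}$. As $l_1<l_2$, the ratio tends to $0$ in probability.\qed

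\section{Technical assumptions}\label{app:assume}

\subsection{Proof of Proposition \ref{prop:compare}}

Assume that $\theta\mapsto f_{t,\theta}(y|x)m_{t,\theta}(x|x')$ is continuous for all $(y,x,x')$. Fix $t$ and $x'$, drop them from the notation, and let $\theta'\to\theta$. Integrating over $y$, Fatou's lemma gives $m_\theta(x)\leq\liminf m_{\theta'}(x)$ for every $x$. By dominated convergence,
\[
\int|m_{\theta'}-m_\theta|\,\dd\lambda=2\int(m_\theta-m_{\theta'})^+\,\dd\lambda\to0.
\]
Since $q_\theta\leq Dm_\theta$ and $q_{\theta'}\leq Dm_{\theta'}$, we have $|q_{\theta'}-q_\theta|\leq\min\{|q_{\theta'}-q_\theta|,Dm_\theta\}+D|m_{\theta'}-m_\theta|$. A second use of dominated convergence gives \ref{A4}.

\citet[Appendix~B.1]{CGAD} make four assumptions. The first is a local Doeblin condition, which we do not use. The second and third are \ref{A1} and \ref{A2}. The fourth begins with \ref{A3}. It then requires
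\begin{equation}\label{eq:their}
\big|\log\big(f_{t,\theta}(y|x)m_{t,\theta}(x|x')\big)-\log\big(f_{t,\theta'}(y|x)m_{t,\theta'}(x|x')\big)\big|\leq g(\|\theta-\theta'\|)\,\varphi_t(y,x',x),
\end{equation}
where $g$ is continuous and $g(0)=0$, together with two exponential moment conditions on $\varphi_t$, which we do not use. Clearly \eqref{eq:their} implies the continuity assumed above. Finally, their law of $X_1$ is the one produced by \eqref{eq:SSM}, with $m_{1,\theta}=m_{\tau+1,\theta}$.\qed

\subsection{On the meaning of the smoothness condition}

\citet{CGAD} display \eqref{eq:their} with $Y_t$ in place of $y$, and describe it in their Section~2.7.1 as a smoothness requirement for all $(y,x,x')$. We have followed that description. If $\tau=1$ the distinction is immaterial, since \ref{A3} and continuity at $y=Y_1$ already give \ref{A4} by dominated convergence. If $\tau>1$, the following example shows that \eqref{eq:their} at the observed values alone would not imply \eqref{eq:goal}. It is not needed for the proofs above.

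Take $\tau=2$, $\Theta=[-1,1]$, $\setX=\{0,1,2,\dots\}$ and $\setY=\{0,1\}$, with counting measures, $\chi$ of full support and $Y_t\equiv1$. Let $v(x)=\exp(-4^x)$ and $u_\theta(x)=2^{-x}+(1-|x-1/|\theta||)^+$, with $u_0(x)=2^{-x}$. The total mass $\bar u_\theta$ of $u_\theta$ is $3$ if $\theta\neq0$, and $\bar u_0=2$. Put
\begin{align*}
m_{1,\theta}(x|x')&=u_\theta(x)/\bar u_\theta,& f_{1,\theta}(1|x)&=\bar u_\theta/4,\\
m_{2,\theta}(x|x')&=(1-v(x'))\ind\{x=x'\}+v(x')2^{-x-1},& f_{2,\theta}(1|x)&=e^{-c|\theta|}v(x).
\end{align*}
Then \ref{A1}--\ref{A3} hold, and hence so does \eqref{eq:stab}, whose proof does not use \ref{A4}. At $y=1$, \eqref{eq:their} holds with $g(r)=r$, $\varphi_1=2^x(x+1)^2$ and $\varphi_2=c$. The bound $\sum_xq_{2,\theta}(x',x)\leq2v(x')$ yields the exponential moment conditions, and the local Doeblin condition with finite sets. For large $c$, the unique maximizer of $l$ is $0$. Yet $\theta_t\neq0$ almost surely under $\Pi_t$, so at every odd time $p_{t,\setX}(\{0\})=1/3$, whereas $\bar p_{t,0}(\{0\})=1/2$.

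\end{document}
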